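# A short proof of sharp Strichartz estimates for the quantum bouncing ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanovici proved Strichartz estimates with loss $\frac16+\frac5{114}$ for the semiclassical Schrödinger equation on the half-line with a linear potential. She conjectured that the loss can be lowered to $\frac16+\epsilon$. We give a one-page proof of her theorem that uses only integration by parts and Hölder's inequality. The proof gives the optimal loss $\frac16$, including the endpoint, with explicit constants.

## 1. Introduction

Let $h>0$, and let $P=-h^2\partial_x^2+x$ on $L^2(0,\infty)$ with the Dirichlet condition at $0$. The quantum bouncing ball is the problem

$$
ih\partial_tv-h^2\partial_x^2v+xv=0\quad(x>0),\qquad v(t,0)=0,\qquad v(0,\cdot)=v_0. \tag{1}
$$

Its solution is $v(t)=e^{itP/h}v_0$. With $D_t=-i\partial_t$ we have $hD_tv=Pv$, so a cutoff in time frequency is a cutoff in energy:

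$$
\psi(hD_t)v=e^{itP/h}\psi(P)v_0 .
$$

We write $\|\cdot\|_r$ for the norm of $L^r(0,\infty)$. For $2\le r\le\infty$ we put

$$
\theta=\frac12-\frac1r .
$$

Following [6], we say that the Strichartz estimates hold *with loss $\ell$* if

$$
h^{\theta-1/q}\,\|\psi(hD_t)v\|_{L^q([-t_0,t_0];L^r)}\le C\|v_0\|_2
\qquad\text{whenever}\qquad \frac1q\le\Big(\frac12-\ell\Big)\theta , \tag{2}
$$

with $C$ and $t_0>0$ independent of $v_0$ and of $h\in(0,1)$.

### Previous results

For the closely related Friedlander model in dimension $d\ge2$, Ivanovici showed that gallery modes force a loss of at least $\frac16$ [4], and she proved estimates with loss $\frac14$ [5]. On compact manifolds with boundary of dimension at least two, Blair, Smith and Sogge [1] proved semiclassical estimates by a wave packet parametrix. In dimension two their range is $\frac3q+\frac2r\le1$, $r<\infty$. The range in Theorem 1 below is its one-dimensional analogue.

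For (1) itself, the best result we know of is the main theorem of [6].

> **Theorem A** (Ivanovici [6, Theorem 4]). *The estimates (2) hold with loss $\ell=\frac16+\frac5{114}=\frac14-\frac3{76}$, that is, for $\frac1q\le\frac{11}{38}\theta$.*

The proof in [6] passes through pointwise bounds for the kernel of the propagator. It uses a parametrix indexed by the number of reflections, estimates for oscillatory integrals with swallowtail singularities, and the second, third and fourth derivative tests for exponential sums. Conjecture 1 of [6] predicts the loss $\frac16+\epsilon$ as a consequence of unproved exponential sum bounds of Lindelöf type.

### The new result

**Theorem 1.** *Let $h,E>0$ and let $I$ be a bounded interval. Let $\psi$ be a Borel function with $|\psi|\le1$ that vanishes on $(E,\infty)$. If $2\le r\le\infty$ and $0\le\frac1q\le\frac\theta3$, then for every $v_0\in L^2(0,\infty)$ the solution of (1) satisfies*

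$$
h^{\theta-1/q}\,\|\psi(hD_t)v\|_{L^q(I;L^r)}
\le E^{\frac12\left(\theta-\frac3q\right)}\Big(\frac{|I|}2+2\sqrt E\Big)^{1/q}\|v_0\|_2 . \tag{3}
$$

*In particular, (2) holds with loss $\ell=\frac16$, for every $t_0$.*

Since $\frac{11}{38}<\frac13$, Theorem 1 contains Theorem A. It covers both kinds of cutoff that occur in [6]: the one supported in $[\frac12,\frac32]$ in the statements, and the one in the proofs, which keeps all energies near $0$. It also proves the one-dimensional Strichartz assertion of [6, Conjecture 1], unconditionally and with $\epsilon=0$. Section 3 shows that the result is optimal for cutoffs that keep the energies near $0$.

The kernel bounds of [6, Theorems 2 and 3], from which Theorem A is deduced there, are neither used nor reproved here. We make no claim about the dispersive or higher-dimensional parts of the conjecture.

### Method

We use an interaction Morawetz identity. Such identities were introduced by Colliander, Keel, Staffilani, Takaoka and Tao [3]. In one dimension they control $\partial_x|u|^2$ in $L^2_{t,x}$. This was shown by Planchon and Vega [8], who also treat domains with boundary, and independently by Colliander, Grillakis and Tzirakis [2]. For the free equation on the line, the corresponding space-time identity is due to Ozawa and Tsutsumi [7].

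Our observation is that this method gives the sharp answer for (1). We weight the momentum density at $x$ by the mass lying between the wall and $x$. The weight vanishes at the wall, so the reflections contribute nothing, and gravity contributes exactly the constant $\frac12$.

## 2. Proof of Theorem 1

We use one textbook fact, only to justify the calculus. The operator $P$ has compact resolvent, and its eigenfunctions are smooth on $[0,\infty)$ and decay rapidly together with all their derivatives. They are the functions $\mathrm{Ai}(h^{-2/3}x-\omega_k)$, with eigenvalues $h^{2/3}\omega_k$, where $-\omega_k$ runs over the zeros of the Airy function.

Thus $u=\psi(hD_t)v$ solves the equation in (1) and is a finite linear combination of eigenfunctions. It is smooth, vanishes at $x=0$ and decays rapidly as $x\to\infty$.

The norm $\|u(t)\|_2$ is constant and at most $\|v_0\|_2$. It therefore suffices to prove (3) with $\|u(0)\|_2$ in place of $\|v_0\|_2$, and by homogeneity we may assume that this norm is $1$. Only eigenvalues at most $E$ occur in $u$, and the potential is nonnegative. So for all $t$,

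$$
\|u\|_2=1,\qquad h^2\|u_x\|_2^2\le\langle Pu,u\rangle\le E. \tag{4}
$$

Integrals without limits are over $0<x<\infty$.

### Step 1. An identity

Put

$$
\rho=|u|^2,\qquad j=h\operatorname{Im}(\bar uu_x),\qquad m(t,x)=\int_0^x\rho(t,y)\,dy,\qquad M(t)=\int m\,j\,dx .
$$

We claim that

$$
\boxed{\;h^2\int\rho_x^2\,dx=\frac12-M'(t).\;} \tag{5}
$$

The equation $u_t=-ihu_{xx}+ih^{-1}xu$ gives the usual balance laws for mass and momentum:

$$
\begin{aligned}
\rho_t&=2h\operatorname{Im}(\bar uu_{xx})=2j_x,\\
j_t&=h^2\operatorname{Re}(\bar u_{xx}u_x-\bar uu_{xxx})+\rho
=h^2\,\partial_x\big(2|u_x|^2-\tfrac12\rho_{xx}\big)+\rho .
\end{aligned}
$$

Since $j(t,0)=0$, the first law gives $m_t=2j$. Also $m_x=\rho$, and $m$ increases from $0$ to $1$, so $\int m\rho\,dx=\frac12$.

Now differentiate $M$ and integrate by parts twice. There are no boundary terms, because $m$ and $\rho$ vanish at $x=0$. We obtain

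$$
\begin{aligned}
M'&=2\int j^2\,dx-h^2\int\rho\,\big(2|u_x|^2-\tfrac12\rho_{xx}\big)\,dx+\frac12\\
&=-2\int\big(h^2\rho|u_x|^2-j^2\big)\,dx-\frac{h^2}2\int\rho_x^2\,dx+\frac12 .
\end{aligned}
$$

Taking squared moduli in $h\bar uu_x=\frac h2\rho_x+ij$ gives $h^2\rho|u_x|^2-j^2=\frac{h^2}4\rho_x^2$. This proves (5).

### Step 2. The endpoint $L^6_tL^\infty_x$

A function $g$ that vanishes at $0$ and at $\infty$ satisfies

$$
\|g\|_\infty^2\le\frac12\int\big|(|g|^2)'\big|\,dx\le\|g\|_2\|g'\|_2 . \tag{6}
$$

Apply this to $g=\rho$. Since $\int\rho\,dx=1$, we have $\|\rho\|_2\le\|\rho\|_\infty^{1/2}$, and therefore

$$
\|u\|_\infty^6=\|\rho\|_\infty^3\le\|\rho_x\|_2^2 .
$$

By (4) and $0\le m\le1$, we have $|M|\le h\|u\|_2\|u_x\|_2\le\sqrt E$. Integrating (5) over $I$ now gives

$$
h^2\int_I\|u(t)\|_\infty^6\,dt\le\frac{|I|}2+2\sqrt E . \tag{7}
$$

### Step 3. The other exponents

By (6) with $g=u$, by (4) and by Hölder's inequality,

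$$
\|u\|_\infty^2\le\frac{\sqrt E}h,\qquad \|u\|_r\le\|u\|_2^{2/r}\|u\|_\infty^{1-2/r}=\|u\|_\infty^{2\theta}.
$$

These two bounds give (3) for $q=\infty$. If $q<\infty$, the hypothesis says that $\theta q\ge3$. Hence, by (7),

$$
\int_I\|u\|_r^q\,dt
\le\Big(\frac{\sqrt E}h\Big)^{\theta q-3}\int_I\|u\|_\infty^6\,dt
\le h^{1-\theta q}\,E^{(\theta q-3)/2}\Big(\frac{|I|}2+2\sqrt E\Big).
$$

Taking $q$-th roots gives (3). This proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

## 3. Optimality

This section is not needed for Theorem A. It shows that Theorem 1 determines the correct power of $h$ for every pair of exponents.

**Corollary 2.** *Fix $t_0>0$ and $\psi\in C_c^\infty(\mathbb R)$ with $|\psi|\le1$ and $\psi(0)=1$. Let $1\le q\le\infty$ and $2\le r\le\infty$. Let $N(h)$ be the norm of the map $v_0\mapsto\psi(hD_t)v$ from $L^2$ to $L^q([-t_0,t_0];L^r)$. There are constants $c,C>0$ such that, for all sufficiently small $h$,*

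$$
c\,h^{-\sigma}\le N(h)\le C\,h^{-\sigma},\qquad \sigma=\max\Big(\theta-\frac1q,\ \frac{2\theta}3\Big).
$$

*In particular, for such $\psi$ the estimates (2) fail for every loss $\ell<\frac16$.*

*Proof.* **Upper bound.** If $\frac1q\le\frac\theta3$, this is Theorem 1. Otherwise, apply Theorem 1 with $\frac1{q_0}=\frac\theta3$, and then Hölder's inequality in time.

**The bound $N(h)\ge c\,h^{-2\theta/3}$.** This is the gallery mode obstruction of [4]. Take the normalized ground state

$$
v_0=c_0\,h^{-1/3}\mathrm{Ai}(h^{-2/3}x-\omega_1).
$$

Then $|\psi(hD_t)v|=|\psi(h^{2/3}\omega_1)|\,|v_0|$ for all $t$, and $\psi(h^{2/3}\omega_1)\to1$ as $h\to0$. By scaling, $\|v_0\|_r=c_rh^{-2\theta/3}$ with $c_r>0$ independent of $h$.

**The bound $N(h)\ge c\,h^{1/q-\theta}$.** Fix $\chi\in C_c^\infty(1,2)$ with $\|\chi\|_2=1$. For a large constant $L$, take

$$
v_0(x)=(Lh)^{-1/2}\chi\big(x/(Lh)\big).
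$$

Then $\|v_0\|_2=1$ and $\|Pv_0\|_2\le L^{-2}\|\chi''\|_2+2Lh$. For $|t|\le h$ and $\mu\ge0$ we have

$$
|e^{it\mu/h}\psi(\mu)-1|\le(1+\|\psi'\|_\infty)\,\mu .
$$

Fix $L$ large and let $h$ be small. By the spectral theorem, $u=\psi(hD_t)v$ satisfies $\|u(t)-v_0\|_2\le\frac12$ for $|t|\le h$. For these $t$, with $r'$ the conjugate exponent of $r$,

$$
\tfrac12\le|\langle u(t),v_0\rangle|\le\|u(t)\|_r\|v_0\|_{r'}\le(Lh)^{\theta}\|u(t)\|_r .
$$

Taking the $L^q$ norm over $|t|\le h$ gives the claim. $\qquad\blacksquare$

For example, Section 4 of [6] works at the pair $(q,r)=(4,\infty)$ and obtains the bound $Ch^{-1/3-5/228}$. By Corollary 2, the norm at this pair has exact order $h^{-1/3}$.
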